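\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Planar graphs without cycles of length $4$ or $5$ have independence ratio at least $7/22$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{independence ratio} of a graph is the largest proportion of its vertices that an independent set can contain.
We prove that it is at least $7/22$ for planar graphs without cycles of length $4$ or $5$, and at least $5/17$ for planar graphs without cycles of length $4$.
The previous bounds were $2/7$ and $30/119$, and the true values cannot exceed $1/3$ and $5/16$.
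The main tool is a sharp inequality that holds without any planarity assumption: a connected $\alpha$-critical graph with $n$ vertices, independence number $\alpha$ and $t$ edge-disjoint triangles has at least $3n-5\alpha+t-2$ edges.
\end{abstract}

\section{Introduction}

For a graph $G$, let $\alpha(G)$ denote the maximum size of an independent set in $G$. The \emph{independence ratio} of $G$ is $\alpha(G)/|V(G)|$.
An \emph{$(a:b)$-coloring} of $G$ gives each vertex $b$ out of $a$ available colors so that no color appears on both ends of an edge. Its most frequent color shows that the independence ratio is at least $b/a$.
In this way, the Four Color Theorem gives the ratio $\frac14$ for all planar graphs, and Gr\"otzsch's theorem gives $\frac13$ for the triangle-free ones.

Steinberg conjectured that planar graphs without cycles of length $4$ or $5$ are $3$-colorable, and Cohen-Addad, Hebdige, Kr\'al', Li and Salgado~\cite{CHKLS} found a counterexample.
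Dvo\v{r}\'ak and Hu~\cite{DH} then proved that these graphs are $(11:3)$-colorable, and thus have independence ratio at least $\frac3{11}$.
They pointed out that the ratio $\frac13$ predicted by Steinberg's conjecture may still be correct.
Wang~\cite{Wang} obtained a $(7:2)$-coloring, a result extended to DP-coloring by Xu and Zhu~\cite{XZ}. This gives the ratio $\frac27$, the best bound we are aware of.
We close more than two thirds of the gap between $\frac27$ and $\frac13$.

\begin{theorem}\label{thm:45}
Every planar graph without cycles of length $4$ or $5$ has independence ratio at least $\frac{7}{22}$.
\end{theorem}

Much less was known when $5$-cycles are allowed. Kelly, Kolichala, McFarland and Su~\cite{KKMS} proved that planar graphs without $4$-cycles have independence ratio at least $\frac{30}{119}\approx0.252$, and exhibited one with $16$ vertices and independence number $5$.
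A conjecture of Sun, Yang, Lin and Song~\cite{Sun} is equivalent to the statement that $\frac5{16}$ is the correct value, as shown by Zhou~\cite{Zhou}, who also settled the claw-free case.
Here too we close more than two thirds of the gap. The resulting ratio $\frac5{17}\approx 0.294$ exceeds even the bound $\frac27$, which needed $5$-cycles to be excluded.

\begin{theorem}\label{thm:4}
Every planar graph $G$ with $n\ge4$ vertices and without cycles of length $4$ satisfies $\alpha(G)\ge\frac{5n+3}{17}$.
\end{theorem}

The \emph{planar Ramsey number} $\PR(C_4,K_\ell)$ is the least $n$ such that every $n$-vertex planar graph contains a $4$-cycle or an independent set of size $\ell$.
It is at least $\lfloor 16(\ell-1)/5\rfloor+1$, and equality is known for $\ell\le 8$; see~\cite{Zhou}.
The following upper bound matches this lower bound for $\ell\in\{3,4,6,7\}$.

\begin{corollary}\label{cor:ramsey}
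For every $\ell\ge3$, we have $\PR(C_4,K_\ell)\le\lfloor17\ell/5\rfloor-3$.
\end{corollary}

The same argument applies to the two other classes studied in~\cite{KKMS}, for which the ratios obtained there are $\frac{30}{119}$ and $\frac9{34}$, respectively.

\begin{theorem}\label{thm:adj}
Let $G$ be a planar graph.
\begin{itemize}
\item[(a)] If no triangle of $G$ shares an edge with a $4$-cycle, then $G$ has independence ratio at least $\frac3{11}$.
\item[(b)] If no triangle of $G$ shares an edge with another triangle or with a $5$-cycle, then $G$ has independence ratio at least $\frac27$.
\end{itemize}
\end{theorem}

We do not reach the values $\frac13$ and $\frac5{16}$. Moreover, our argument produces a single independent set, and it gives no new bound on the fractional chromatic number. In particular, the following question remains open.

\begin{problem}
Does every planar graph without cycles of length $4$ or $5$ have independence ratio at least $\frac13$? Is its fractional chromatic number at most $\frac{22}{7}$?
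\end{problem}

Our proofs use neither the Four Color Theorem nor a list of reducible configurations, and planarity enters only through Euler's formula.
A graph is \emph{$\alpha$-critical} if the deletion of any edge increases its independence number.
All the results above are consequences of the following theorem.

\begin{theorem}\label{thm:crit}
Let $G$ be a connected $\alpha$-critical graph with $n$ vertices and $m$ edges, and suppose that $G$ contains $t$ pairwise edge-disjoint triangles. Then
\begin{align}
m-t&\ge 3n-5\alpha(G)-2,\label{eq:A}\\
m&\ge 4n-7\alpha(G)-3.\label{eq:B}
\end{align}
\end{theorem}

The key point is inequality~\eqref{eq:A}. A planar graph without short faces other than triangles can be dense only by having many triangles, and~\eqref{eq:A} says that each of them forces one more edge. Inequality~\eqref{eq:B} comes out of the same induction.
Both are tight for infinitely many graphs, and the constants $\frac7{22}$ and $\frac5{17}$ are the limit of this approach (Proposition~\ref{prop:sharp}).

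Let us indicate the origin of the ideas. Kelly et al.~\cite{KKMS} also combine a linear inequality for $\alpha$ with Euler's formula, but their inequality does not count triangles.
Deriving a planar theorem from the density of critical graphs is the approach of Kostochka and Yancey~\cite{KY} to Gr\"otzsch's theorem.
Lower bounds on the size of connected graphs with given order and independence number were obtained by Gitler and Valencia~\cite{GV} and by Bougard and Joret~\cite{BJ}, among others.
Our use of Hall's theorem in Lemma~\ref{lem:hall} is modeled on the proof of Tarsi's lemma~\cite{AL}, which states that a minimally unsatisfiable formula has more clauses than variables.

\section{Critical hypergraphs}

The induction requires us to treat a triangle as a single object. In this paper, a \emph{hypergraph} $H$ consists of a finite non-empty set $V(H)$ of vertices and a finite family of \emph{links}, each of which is a set of two or three vertices. Links may be repeated.
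We regard a graph as a hypergraph whose links have size two.
The \emph{degree} $\deg(v)$ of a vertex is the number of links containing it. Connectedness and components have their usual meaning.

A set of vertices is \emph{independent} if it contains at most one vertex of each link, and $\alpha(H)$ is the maximum size of such a set. The \emph{cost} of $H$ is
$$c(H)=\sum_{L}(|L|-1),$$
where the sum is over all links. The cost of a graph is its number of edges.

To \emph{shrink} a link $L$ at a vertex $u\in L$ means to replace $L$ by $L\setminus\{u\}$, and to discard it if only one vertex remains.
A hypergraph is \emph{critical} if it is connected and shrinking any link at any of its vertices increases the independence number.
Thus the critical hypergraphs with all links of size two are exactly the connected $\alpha$-critical graphs.
Every hypergraph can be turned into one whose components are critical, by performing shrinkings that preserve the independence number for as long as possible.

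A \emph{witness} for a link $L$ and a vertex $u\in L$ is a set $J$ of $\alpha(H)+1$ vertices that contains $u$, exactly one other vertex of $L$, and at most one vertex of every other link.

\begin{lemma}\label{lem:witness}
A connected hypergraph $H$ is critical if and only if there is a witness for every link $L$ and every $u\in L$. For any such witness $J$, the set $J\setminus\{u\}$ is a maximum independent set of $H$.
\end{lemma}
\begin{proof}
A witness is independent after $L$ is shrunk at $u$. Conversely, suppose that a set of size $\alpha(H)+1$ is independent after this shrinking. It is not independent in $H$, so it contains two vertices of $L$. At most one of them lies in $L\setminus\{u\}$, and thus the set is a witness. The last claim is immediate.
\end{proof}

The next fact is well known~\cite[Chapter 12]{LP}; we include its short proof.

\begin{lemma}\label{lem:2conn}
Every connected $\alpha$-critical graph $G$ with at least three vertices is $2$-connected.
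\end{lemma}
\begin{proof}
Otherwise there is a vertex $v$ and a partition of $V(G)\setminus\{v\}$ into sets $A_1$ and $A_2$ with no edges between them, such that $v$ has a neighbor $u_i\in A_i$ for $i\in\{1,2\}$. Let $J_i$ be a witness for the edge $vu_i$. The sets
$$(J_1\cap A_1)\cup(J_2\cap A_2)\qquad\text{and}\qquad(J_2\cap A_1)\cup(J_1\cap A_2)\cup\{v\}$$
are independent, and their sizes add up to $2\alpha(G)+1$. This is impossible.
\end{proof}

The base case of the induction comes from matching theory. We use Gallai's lemma~\cite[Chapter 3]{LP}: if $R$ is a connected multigraph and each vertex of $R$ is missed by some maximum matching, then the maximum matchings of $R$ have size $(|V(R)|-1)/2$.

\begin{lemma}\label{lem:deg2}
If $H$ is a critical hypergraph with $n$ vertices, all of degree at most two, then $c(H)\ge3n-5\alpha(H)-2$.
\end{lemma}
\begin{proof}
Let $\alpha=\alpha(H)$. The case $n=1$ is trivial, so assume that every vertex has degree one or two.

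Suppose first that some vertex $v$ lies in only one link $L$. If a vertex $u\in L$ belonged to another link $M$, then replacing $u$ by $v$ in a witness for $M$ and $u$ would give an independent set of size $\alpha+1$. Hence $L$ is the only link of $H$. Then $\alpha=1$, $n\le3$ and $c(H)=n-1\ge3n-7$, as required.

Now suppose that all degrees equal two. Let $R$ be the multigraph whose vertices are the $N$ links of $H$, and in which each vertex of $H$ is an edge joining the two links that contain it. Then $R$ is connected, has maximum degree at most three, and its matchings are the independent sets of $H$.
Given a link $L$, choose $u\in L$, let $M$ be the other link containing $u$, and let $J$ be a witness for $M$ and $u$. Then $J\setminus\{u\}$ is a maximum independent set disjoint from $L$. By Gallai's lemma, $N=2\alpha+1$.
Counting degrees in $R$ gives $2n\le3N=6\alpha+3$, and so $n\le3\alpha+1$. Consequently,
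$$c(H)=2n-N=2n-2\alpha-1\ge3n-5\alpha-2.\qedhere$$
\end{proof}

A \emph{piece} of a hypergraph is a set consisting of a single vertex, or a link of size two.
The following lemma will allow us to apply the induction hypothesis whenever a few pieces meet all maximum independent sets.

\begin{lemma}\label{lem:apex}
Let $C$ be a critical hypergraph and let $\cP$ be a family of pieces of $C$, possibly with repetitions. Suppose that every maximum independent set of $C$ intersects a member of $\cP$. Then there is a critical hypergraph $C^*$ such that
$$|V(C^*)|=|V(C)|+1,\qquad\alpha(C^*)=\alpha(C),\qquad c(C^*)\le c(C)+|\cP|.$$
If $C$ is a graph and all members of $\cP$ have size one, then $C^*$ is a graph.
\end{lemma}
\begin{proof}
We can assume that $\cP$ is minimal with the stated property. In particular, it is non-empty and has no repetitions.
Add a new vertex $x$. For each $P\in\cP$ of size one, add the link $P\cup\{x\}$. For each $P\in\cP$ of size two, replace the link $P$ by $P\cup\{x\}$.
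The resulting hypergraph $C^*$ is connected and has cost $c(C)+|\cP|$.
An independent set of $C^*$ containing $x$ avoids all members of $\cP$, so it has fewer than $\alpha(C)$ vertices in $C$. Hence $\alpha(C^*)=\alpha(C)$.

It remains to find the witnesses. If $L$ is a link of $C$ and $u\in L$, then a witness for $L$ and $u$ in $C$ is also a witness for $u$ and the corresponding link $L$ or $L\cup\{x\}$ of $C^*$.
Next, let $P\in\cP$. By the minimality of $\cP$, some maximum independent set $I$ of $C$ intersects $P$ and no other member of $\cP$. Then $I\cup\{x\}$ is a witness for $P\cup\{x\}$ and $x$. If $|P|=1$, it is also a witness for this link and its other vertex. By Lemma~\ref{lem:witness}, $C^*$ is critical.
\end{proof}

\section{Properties of a minimal counterexample}

We treat several inequalities at once. Fix positive integers $k$ and $\beta$, and let $r\in\{2,3\}$.
A \emph{$(k,\beta,r)$-counterexample} is a critical hypergraph $H$ with links of size at most $r$ such that
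\begin{equation}\label{eq:counter}
c(H)\le k|V(H)|-\beta\alpha(H)-k.
\end{equation}
It is \emph{minimal} if no $(k,\beta,r)$-counterexample has fewer vertices.
The aim of this section is to show that all degrees in a minimal counterexample are smaller than $k$.

For a critical hypergraph $C$, define its \emph{capacity} as
$$s(C)=\max\bigl\{0,\ k|V(C)|-\beta\alpha(C)-c(C)\bigr\}.$$

\begin{lemma}\label{lem:capacity}
Let $H$ be a minimal $(k,\beta,r)$-counterexample, and let $C$ be a critical hypergraph with links of size at most $r$ and with at most $|V(H)|-2$ vertices.
If $\cP$ is a family of at most $s(C)$ pieces of $C$, each of size less than $r$, then some maximum independent set of $C$ is disjoint from all members of $\cP$.
\end{lemma}
\begin{proof}
Suppose not. Then $\cP$ is non-empty, and so $s(C)>0$. The hypergraph $C^*$ from Lemma~\ref{lem:apex} is critical, has links of size at most $r$, and satisfies
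$$c(C^*)\le c(C)+s(C)=k|V(C)|-\beta\alpha(C)=k|V(C^*)|-\beta\alpha(C^*)-k.$$
It is therefore a counterexample with fewer vertices than $H$, a contradiction.
\end{proof}

Let $H$ be a critical hypergraph with at least two vertices, and let $v\in V(H)$.
Shrink at $v$ every link that contains $v$, and delete $v$. By Lemma~\ref{lem:witness}, some maximum independent set of $H$ avoids $v$, so the independence number is unchanged.
Then continue shrinking links, keeping the independence number, until all components are critical.
We call the resulting hypergraph $H'$ a \emph{$v$-reduction} of $H$. If $C_1,\ldots,C_p$ are its components, then
\begin{equation}\label{eq:sum}
\sum_{i=1}^p|V(C_i)|=|V(H)|-1\qquad\text{and}\qquad\sum_{i=1}^p\alpha(C_i)=\alpha(H).
\end{equation}

\begin{lemma}\label{lem:hall}
Let $H$ be a minimal $(k,\beta,r)$-counterexample with at least two vertices, and let $v\in V(H)$. Then every $v$-reduction of $H$ is connected.
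\end{lemma}
\begin{proof}
Suppose that a $v$-reduction $H'$ has components $C_1,\ldots,C_p$ with $p\ge2$, and put $s_i=s(C_i)$. Each component has at most $|V(H)|-2$ vertices, so Lemma~\ref{lem:capacity} applies to it.
By~\eqref{eq:counter} and~\eqref{eq:sum},
\begin{equation}\label{eq:few}
c(H)-c(H')\le\sum_{i=1}^p\bigl(k|V(C_i)|-\beta\alpha(C_i)-c(C_i)\bigr)\le\sum_{i=1}^ps_i.
\end{equation}
We will use this to construct an independent set of size $\alpha(H)+1$ in $H$.

For a link $L$ of $H$, let $L'$ be what remains of $L$ in $H'$. If $L$ was discarded, let $L'$ consist of any one vertex of $L$ other than $v$.
We say that $L$ is \emph{split} if $L'\ne L$. The \emph{parts} of a split link $L$ are the set $L'$ and the sets $\{u\}$ for $u\in L\setminus L'$. Parts of different links are counted separately, even if they are equal as sets.
Every link containing $v$ is split and has $\{v\}$ as a part. Every other part is a piece of some $C_i$, and has size less than $r$. Let $d_i$ be the number of parts contained in $C_i$.

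For $B\subseteq\{1,\ldots,p\}$, let $U_B=\bigcup_{i\in B}V(C_i)$, and let $\lambda(B)$ be the number of split links contained in $U_B$.
A split link with $q$ parts contributes $q-1$ to $c(H)-c(H')$. It contributes $q-1$ to $\sum_id_i$ if it contains $v$, and $q$ otherwise. Hence
$$\sum_{i=1}^pd_i=c(H)-c(H')+\lambda(\{1,\ldots,p\}).$$
Together with~\eqref{eq:few}, this shows that the inequality
\begin{equation}\label{eq:Bset}
\sum_{i\in B}(d_i-s_i)\le\lambda(B)
\end{equation}
holds for $B=\{1,\ldots,p\}$. Let $B$ be an inclusion-wise minimal non-empty set satisfying~\eqref{eq:Bset}, and let $U=U_B$.

Consider a non-empty set $A\subseteq B$. We have $\sum_{i\in B\setminus A}(d_i-s_i)\ge\lambda(B\setminus A)$, trivially if $A=B$, and by the minimality of $B$ otherwise. Subtracting this from~\eqref{eq:Bset} gives
\begin{equation}\label{eq:hall}
\sum_{i\in A}(d_i-s_i)\le\lambda(B)-\lambda(B\setminus A).
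\end{equation}
The right-hand side is the number of split links that are contained in $U$ and intersect $U_A$.

Form a bipartite graph as follows. One side consists of $\max\{0,d_i-s_i\}$ copies of each $i\in B$. The other side consists of the split links contained in $U$. Each copy of $i$ is adjacent to the links that intersect $V(C_i)$.
By~\eqref{eq:hall} and Hall's theorem, some matching covers all the copies. Whenever a link is matched to a copy of $i$, choose one of its parts contained in $C_i$ and call this part \emph{free}.
Each split link has at most one free part, and a link not contained in $U$ has none. For each $i\in B$, at most $s_i$ of the parts contained in $C_i$ are not free. By Lemma~\ref{lem:capacity}, $C_i$ has a maximum independent set $I_i$ that avoids all these non-free parts. Let $I=\bigcup_{i\in B}I_i$.

We claim that $I$ contains at most one vertex of each link of $H$, and is disjoint from every link not contained in $U$.
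Indeed, a link that is not split is a link of one of the components. A split link can meet $I$ only in its free part, which is a single vertex or a link of a component. Both assertions follow. Consequently,
\begin{equation}\label{eq:extend}
\text{if $X\subseteq V(H)\setminus U$ is independent in $H$, then so is $X\cup I$.}
\end{equation}

Since $H$ is connected and $v\notin U$, some link $L$ intersects both $U$ and its complement. This link is split, and each of its parts is either contained in $U$ or disjoint from it.
If some part of $L$ contained in $U$ is a single vertex, let $u$ be this vertex. Otherwise $L\cap U=L'$ has two vertices, and we let $u$ be the third vertex of $L$.
Let $J$ be a witness for $L$ and $u$.

In both cases, at least one of the two vertices of $J\cap L$ lies in $U$. Thus $J\setminus U$ is independent in $H$.
Also, if $L'$ is a link of $H'$, then $u\notin L'$. Thus $J$ contains at most one vertex of each link of $H'$, and so $|J\cap V(C_i)|\le\alpha(C_i)=|I_i|$ for all $i\in B$.
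By~\eqref{eq:extend}, the set $(J\setminus U)\cup I$ is independent in $H$. Its size is at least $|J|=\alpha(H)+1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:degree}
Every vertex of a minimal $(k,\beta,r)$-counterexample $H$ has degree at most $k-1$.
\end{lemma}
\begin{proof}
Let $n=|V(H)|$; we can assume that $n\ge2$. Let $v\in V(H)$ and let $H'$ be a $v$-reduction of $H$.
By Lemma~\ref{lem:hall}, $H'$ is critical, and by the minimality of $H$ it is not a counterexample.
Each link containing $v$ was shrunk at least once, so
$$c(H)\ge c(H')+\deg(v)\ge k(n-1)-\beta\alpha(H)-k+1+\deg(v).$$
Comparing this with~\eqref{eq:counter}, we obtain $\deg(v)\le k-1$.
\end{proof}

\section{Discharging}

A single rule suffices to obtain the bounds that we need from planarity. A \emph{$3$-face} is a face of length three.

\begin{lemma}\label{lem:euler}
Let $G$ be a $2$-connected plane graph with $n\ge4$ vertices, $m$ edges and $t$ $3$-faces. In each of the following cases, the $3$-faces are bounded by $t$ pairwise edge-disjoint triangles and the stated inequality holds.
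\begin{itemize}
\item[(i)] If $G$ has no cycles of length $4$ or $5$, then $4m-3t\le6n-12$.
\item[(ii)] If $G$ has no cycles of length $4$, then $3m-2t\le5n-10$.
\item[(iii)] If no triangle shares an edge with a $4$-cycle, then $5m-t\le10n-20$.
\item[(iv)] If no triangle shares an edge with another triangle or with a $5$-cycle, then $m\le2n-4$.
\end{itemize}
\end{lemma}
\begin{proof}
Every face is bounded by a cycle, and since $n\ge4$, no triangle bounds two faces. The union of two triangles with a common edge contains a $4$-cycle that shares an edge with both. So in all four cases, no two $3$-faces share an edge.

Let $(a,b)$ be $(6,6)$, $(5,5)$, $(4,5)$ and $(4,6)$ in cases (i)--(iv), respectively. Every face other than a $3$-face has length at least $a$, and every face sharing an edge with a $3$-face has length at least $b$.
Only one point needs comment, namely that in case (iv) a $3$-face $xyz$ does not share the edge $xy$ with a face bounded by a $4$-cycle $xyuw$. If $z\in\{u,w\}$, then two triangles share an edge. Otherwise, $xzyuw$ is a $5$-cycle sharing an edge with $xyz$.

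Give each face charge $1$, and let it divide this charge equally among its edges. Each of the $3t$ edges incident with $3$-faces receives at most $\frac13+\frac1b$, and every other edge receives at most $\frac2a$. By Euler's formula,
$$m-n+2\le3t\Bigl(\frac13+\frac1b\Bigr)+(m-3t)\frac2a.$$
Substituting the four values of $(a,b)$ gives the four inequalities.
\end{proof}

\section{Independence ratio of planar graphs}

We first establish the inequalities for $\alpha$-critical graphs.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By Lemma~\ref{lem:degree}, a minimal $(3,5,3)$-counterexample would have maximum degree at most two, contrary to Lemma~\ref{lem:deg2}. Hence every critical hypergraph $H$ satisfies
$$c(H)\ge3|V(H)|-5\alpha(H)-2.$$
Let $H$ be the hypergraph on $V(G)$ whose links are the $t$ given triangles and the $m-3t$ remaining edges of $G$. It is connected, has the same independent sets as $G$, and has cost $m-t$.
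Given a link $L$ and a vertex $u\in L$, choose another vertex $w\in L$. No other link contains both $u$ and $w$, so an independent set of size $\alpha(G)+1$ in $G-uw$ is a witness for $L$ and $u$. Thus $H$ is critical, and~\eqref{eq:A} follows.

By Lemma~\ref{lem:degree}, a minimal $(3,4,2)$-counterexample would be a path or a cycle. Writing $n$, $m$ and $\alpha$ for its parameters, a path has $m=n-1$ and $\alpha\ge n/2$, while a cycle has $m=n$ and $\alpha\ge(n-1)/2$. In both cases
\begin{equation}\label{eq:C}
m\ge3n-4\alpha-2.
\end{equation}
So there is no such counterexample, and~\eqref{eq:C} holds for all connected $\alpha$-critical graphs.

Finally, a minimal $(4,7,2)$-counterexample would have maximum degree at most three by Lemma~\ref{lem:degree}. By Brooks' theorem it is $3$-colorable or isomorphic to $K_4$, and so $n\le3\alpha+1$. Then~\eqref{eq:C} gives
$$m\ge3n-4\alpha-2\ge4n-7\alpha-3,$$
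a contradiction. This proves~\eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:45}, \ref{thm:4} and \ref{thm:adj}]
All four classes are closed under taking subgraphs. Delete edges from the given graph as long as the independence number does not change. The components of the resulting graph are $\alpha$-critical, and their independence numbers add up to that of the original graph.

Consider a component with $n$ vertices, $m$ edges and independence number $\alpha$. If $n\le3$, then $\alpha\ge n/3$ and $17\alpha\ge5n+2$.
If $n\ge4$, then the component is $2$-connected by Lemma~\ref{lem:2conn}. Draw it in the plane and let $t$ be the number of $3$-faces. We combine Theorem~\ref{thm:crit} with the respective cases of Lemma~\ref{lem:euler}:
\begin{align*}
\text{(i)}&& 6n-12&\ge3(m-t)+m\ge13n-22\alpha-9,&\text{so}\quad22\alpha&\ge7n+3;\\
\text{(ii)}&& 5n-10&\ge2(m-t)+m\ge10n-17\alpha-7,&\text{so}\quad17\alpha&\ge5n+3;\\
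\text{(iii)}&& 10n-20&\ge(m-t)+4m\ge19n-33\alpha-14,&\text{so}\quad11\alpha&\ge3n+2;\\
\text{(iv)}&& 2n-4&\ge m\ge4n-7\alpha-3,&\text{so}\quad7\alpha&\ge2n+1.
\end{align*}
Summing over the components proves Theorems~\ref{thm:45} and~\ref{thm:adj}. It also proves Theorem~\ref{thm:4}, since a graph with at least four vertices yields either a component with at least four vertices or at least two components.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ramsey}]
Let $n=\lfloor17\ell/5\rfloor-3$, so that $n\ge7$ and $5n\ge17\ell-19$. By Theorem~\ref{thm:4}, an $n$-vertex planar graph $G$ without $4$-cycles satisfies $17\alpha(G)\ge17\ell-16$. Hence $\alpha(G)\ge\ell$.
\end{proof}

We conclude by showing that Theorem~\ref{thm:crit} is sharp. The construction is a special case of a standard way of joining $\alpha$-critical graphs; see~\cite[Chapter 12]{LP}.

\begin{proposition}\label{prop:sharp}
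For all integers $i,j\ge0$, there is a connected $\alpha$-critical graph with $n=4+3i+4j$ vertices, $m=6+5i+9j$ edges, independence number $\alpha=1+i+j$, and $t=1+i+2j$ pairwise edge-disjoint triangles. It attains equality in both~\eqref{eq:A} and~\eqref{eq:B}.
\end{proposition}
\begin{proof}
Start with $K_4$ and select one of its triangles. Given the current graph $G$, take an edge $xy$ lying in no selected triangle. Delete it, add a clique $Q=\{q_1,\ldots,q_h\}$ with $h\in\{3,4\}$, and join $x$ to $q_1,\ldots,q_{h-1}$ and $y$ to $q_h$.
If $h=3$, select the triangle $Q$. If $h=4$, select $xq_1q_2$ and $q_2q_3q_4$. The edge $yq_h$ is available for the next step. Call the new graph $G'$; it is connected.

Let $J$ be a witness for $xy$ in $G$. It is independent in $G'$. An independent set of $G'$ has at most one vertex in $Q$, and has none if it contains both $x$ and $y$. Hence $\alpha(G')=\alpha(G)+1$.

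We check that deleting any edge $e$ of $G'$ creates an independent set of size $\alpha(G)+2$.
If $e\in E(G)$, then a witness for $e$ in $G$ misses $x$ or $y$, and so it extends by a vertex of $Q$.
If $e$ joins $q\in Q$ to $x$ or $y$, take $J\cup\{q\}$.
If $e$ lies inside $Q$, add its ends to a maximum independent set of $G$ that avoids $x$ and $y$. Such a set is obtained by removing $x$ from a witness for another edge of $G$ incident with $x$; this edge exists by Lemma~\ref{lem:2conn}.

Thus $G'$ is $\alpha$-critical. Performing $i$ steps with $h=3$ and $j$ steps with $h=4$ gives the stated parameters, and the two equalities follow by substitution.
\end{proof}

For $i=6j+9$, these graphs satisfy $4m-3t=6n-12$, and their independence ratio tends to $\frac7{22}$ as $j$ grows. For $2i=3j+6$, they satisfy $3m-2t=5n-10$, and the ratio tends to $\frac5{17}$.
They contain $4$-cycles, so they do not show that Theorems~\ref{thm:45} and~\ref{thm:4} are tight. They do show that no inequality in $n$, $m$, $t$ and $\alpha$ valid for all connected $\alpha$-critical graphs can improve these two constants when combined with Lemma~\ref{lem:euler}.
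To go further, one must use the forbidden cycles or the embedding for more than counting faces.

\begin{thebibliography}{99}

\bibitem{AL} R.~Aharoni and N.~Linial, \emph{Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas}, J. Combin. Theory Ser. A, 43 (1986), pp.~196--204.

\bibitem{BJ} N.~Bougard and G.~Joret, \emph{Tur\'an's theorem and $k$-connected graphs}, J. Graph Theory, 58 (2008), pp.~1--13.

\bibitem{CHKLS} V.~Cohen-Addad, M.~Hebdige, D.~Kr\'al', Z.~Li, and E.~Salgado, \emph{Steinberg's Conjecture is false}, J. Combin. Theory Ser. B, 122 (2017), pp.~452--456.

\bibitem{DH} Z.~Dvo\v{r}\'ak and X.~Hu, \emph{Planar graphs without cycles of length $4$ or $5$ are $(11:3)$-colorable}, arXiv:1802.04179.

\bibitem{GV} I.~Gitler and C.~E. Valencia, \emph{On bounds for some graph invariants}, arXiv:math/0510387.

\bibitem{KKMS} T.~Kelly, S.~Kolichala, C.~McFarland, and J.~Su, \emph{The independence ratio of $4$-cycle-free planar graphs}, arXiv:2305.02414.

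\bibitem{KY} A.~Kostochka and M.~Yancey, \emph{Ore's conjecture for $k=4$ and Gr\"otzsch's theorem}, Combinatorica, 34 (2014), pp.~323--329.

\bibitem{LP} L.~Lov\'asz and M.~D. Plummer, \emph{Matching Theory}, North-Holland, Amsterdam, 1986.

\bibitem{Sun} Y.~Sun, Y.~Yang, X.~Lin, and Y.~Song, \emph{The planar Ramsey number $\PR(C_4,K_7)$}, Discrete Math., 308 (2008).

\bibitem{Wang} Y.~Wang, \emph{Planar graphs with neither $4$-cycles nor $5$-cycles are $(7:2)$-colorable}, as cited in~\cite{XZ}.

\bibitem{XZ} X.~Xu and X.~Zhu, \emph{Planar graphs without cycles of length $4$ or $5$ are $(7m:2m)$-DP-colorable}, arXiv:2511.12914.

\bibitem{Zhou} G.~Zhou, \emph{Independent sets in $C_4$-free planar graphs: sharp claw-free bounds and structural reductions}, arXiv:2611.19256.

\end{thebibliography}

\end{document}
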